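\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath}

\def\proof{\par\medskip\noindent {\sc Proof. }}
\def\qed{\hfill $\blacksquare$\par\medskip}
\def\stmt#1{\par\medskip\noindent\textbf{#1} }
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\ra{\rightarrow}
\def\tL{\widetilde{\Lambda}}

\title{Moduli stacks of polarized hyperk\"ahler manifolds need not be aspherical}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the fundamental group of a component of the moduli stack of polarized manifolds of $K3^{[n]}$-type is not of type $FP_6$, unless the polarization has divisibility $2n-2$. The same conclusion holds for all polarizations of O'Grady's tenfolds. In particular, these stacks are not aspherical, and no subgroup of finite index in their fundamental groups has a finite classifying space.
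\end{abstract}

\section{Introduction}

By a \emph{hyperk\"ahler manifold} we mean a simply connected compact K\"ahler manifold $X$ whose holomorphic 2-forms are the multiples of one symplectic form. The Beauville--Bogomolov form makes $H^2(X,\Z)$ a lattice of signature $(3,b_2(X)-3)$. We are mainly concerned with
\begin{itemize}
\item manifolds of \emph{$K3^{[n]}$-type}, $n\geq 2$, i.e.\ deformations of the Hilbert scheme of $n$ points on a K3 surface;
\item manifolds of \emph{OG10-type}, i.e.\ deformations of O'Grady's tenfold.
\end{itemize}
A \emph{polarization} is a primitive ample class $h$. Its \emph{divisibility} is the integer $t>0$ with $(h,H^2(X,\Z))=t\Z$. For $K3^{[n]}$-type, $t$ divides $2n-2$.

Let $\mathcal M$ be a connected component of the moduli stack of polarized manifolds of one of these types. By the Torelli theorem of Verbitsky and Markman ([Ver], [Mar]), $\mathcal M$ is an orbifold quotient $[\Omega^\circ/\Gamma]$. Here $\Gamma$ is an arithmetic group, and $\Omega^\circ$ is the complement of a locally finite family of hyperplanes in a symmetric domain of type IV. These hyperplanes have been studied by Debarre--Macr\`i [DM] and by Song [Son]. The orbifold fundamental group $\Pi=\pi_1(\mathcal M)$ is finitely presented, and it is an extension
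\[
1\ra \pi_1(\Omega^\circ)\ra \Pi\ra \Gamma\ra 1 .
\]
It plays the role that the mapping class group plays for curves.

The moduli stacks of curves and of polarized abelian varieties are aspherical, and so is that of smooth cubic surfaces ([ACT]). Allcock proved the same for polarized K3 surfaces, assuming a conjecture on finite Coxeter groups ([All, \S 7]). This raises the $K(\pi,1)$ problem for polarized hyperk\"ahler manifolds of higher dimension. A weaker question is whether $\Pi$ at least has a subgroup of finite index with a finite classifying space, as mapping class groups and arithmetic groups do. We answer both questions in the negative.

Recall that a group $G$ is \emph{of type $FP_k$} if the trivial $\Z G$-module $\Z$ has a projective resolution which is finitely generated in degrees $\leq k$. This holds if $G$ has a classifying space with finite $k$-skeleton. The property is unchanged on passing to subgroups or overgroups of finite index.

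\stmt{Theorem 1.1.}
{\it Let $\mathcal M$ and $\Pi$ be as above, and let $t$ be the divisibility of the polarization.
\begin{enumerate}
\item For $K3^{[n]}$-type with $n\geq 2$ and $t\neq 2n-2$, the group $\Pi$ is not of type $FP_6$.
\item For $K3^{[n]}$-type with $n\geq 142$ and $t\leq (n-1)/3$, it is not of type $FP_3$.
\item For OG10-type and any polarization, it is not of type $FP_6$.
\end{enumerate}
In all these cases $\mathcal M$ is not aspherical, and no subgroup of finite index in $\Pi$ is the fundamental group of an aspherical quasi-projective variety.}
\medskip

There is no condition on the degree of the polarization. The number 3 in (2) is optimal, since $\Pi$ is finitely presented. In the excluded case $t=2n-2$, Allcock's conjecture implies that $\mathcal M$ \emph{is} aspherical. So the hypothesis in (1) should be sharp, but we do not prove this (cf.\ Remark (2) at the end).

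Finitely presented groups which are not of type $FP_k$ go back to Stallings [Sta] and Bieri [Bie]. They occur as groups of hyperplane arrangements, by work of Arvola and of Matei--Suciu (cf.\ [FR], [CFR]), and as fundamental groups of specially constructed projective varieties ([DPS]). It is also well known that the complement of a finite arrangement retracts, up to homotopy, onto the complements of its localizations (cf.\ [FR]). In our setting this gives retractions of the subgroup $\pi_1(\Omega^\circ)$, which has infinite index in $\Pi$. The main point is that they extend to $\Pi$ as Lipschitz maps, which is enough to transfer finiteness properties.

In Section 2 we recall the description of $\Omega^\circ$ and use the Mukai lattice to prescribe its local structure. Section 3 constructs the Lipschitz retraction. In Section 4 we exhibit one arrangement of 15 hyperplanes whose group is not of type $FP_6$ and which occurs locally in all the cases (1) and (3).

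\section{Walls and Period Domains}

We first collect the known results that we use, following [Mar] and [Son]. Let $\Lambda$ be the Beauville--Bogomolov lattice of the deformation type. Fix a connected component $\mathfrak M^0$ of the moduli space of marked pairs $(X,\eta)$, and a primitive vector $h\in\Lambda$ of positive square. Put $L:=h^\perp\subset\Lambda$. Let $\mathfrak M_h\subset\mathfrak M^0$ be the locus where $\eta^{-1}(h)$ is ample. Its periods lie in one component $\Omega$ of
\[
\{[\omega]\in\mathbb P(L_\C)\ |\ (\omega,\omega)=0,\ (\omega,\overline\omega)>0\}.
\]
The stabilizer $\Gamma$ of $h$ in the monodromy group is a subgroup of finite index in $O(L)$, and it preserves $\Omega$. For our two deformation types, automorphisms act faithfully on $H^2$ (cf.\ [MW] and the references there). Hence every component $\mathcal M$ has the form $[\mathfrak M_h/\Gamma]$ ([Mar, \S\S 7, 8]).

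The \emph{wall vectors} are defined as follows, where $U$ is the hyperbolic plane.
\begin{itemize}
\item For $K3^{[n]}$-type, put $m:=2n-2$ and $\tL:=U^{\oplus4}\oplus E_8(-1)^{\oplus2}$. The component $\mathfrak M^0$ determines a primitive embedding $\Lambda\subset\tL$ up to $O(\tL)$ ([Mar, \S 9]). Let $v$ generate $\Lambda^\perp$, so that $(v,v)=m$. A wall vector is a vector of negative square of the form
\[
s-\frac{(s,v)}{m}\,v\in\Lambda_\Q,\qquad s\in\tL,\quad (s,s)\geq-2,\quad |(s,v)|\leq m/2 .
\]
\item For OG10-type, $\Lambda=U^{\oplus3}\oplus E_8(-1)^{\oplus2}\oplus A_2(-1)$. A wall vector is a primitive vector of $\Lambda$ whose square and divisibility are $(-2,1)$, $(-4,1)$, $(-6,3)$ or $(-24,3)$.
\end{itemize}
Let $\Delta$ be the set of wall vectors in $L_\Q$. It is $\Gamma$-invariant. Its elements have bounded squares and bounded denominators, so the hyperplanes $\delta^\perp$, $\delta\in\Delta$, form a locally finite family in $\Omega$ with finitely many $\Gamma$-orbits.

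\stmt{Theorem 2.1. (cf.\ [Mar], [Son, \S 4])}
{\it The period map is an isomorphism from $\mathfrak M_h$ onto $\Omega^\circ:=\Omega\setminus\bigcup_{\delta\in\Delta}\delta^\perp$.}
\medskip

Indeed, the marked pairs in $\mathfrak M^0$ with a given period correspond to the K\"ahler-type chambers of the positive cone ([Mar, Thm.\ 5.16]). These chambers are cut out by the wall vectors of type $(1,1)$: see [AV] for the general statement, [BM] and [BHT] for $K3^{[n]}$-type, and [MO] for OG10-type.

If $\Gamma'\subset\Gamma$ is torsion-free of finite index, then $\Omega^\circ/\Gamma'$ is a smooth quasi-projective variety, by Baily--Borel. It has the homotopy type of a finite complex, and its fundamental group has finite index in $\Pi$. Thus $\Pi$ is finitely presented.

\stmt{Definition 2.2.}
{\it Let $V\subset L_\Q$ be a negative definite subspace of codimension at least $3$ which meets $\Delta$. The \textbf{local arrangement} of $V$ consists of the finitely many hyperplanes $\{\ell\ |\ \ell(\delta)=0\}$ in $\mathrm{Hom}(V,\C)$, where $\delta\in\Delta\cap V$. We write $Y(V)$ for its complement in the projective space of lines in $\mathrm{Hom}(V,\C)$.}
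\medskip

For the rest of this section we consider $K3^{[n]}$-type. Let $T$ be the saturation of $\Z v\oplus\Z h$ in $\tL$. By [Apo, Prop.\ 2.2], the index of $\Z v\oplus \Z h$ in $T$ is $t$.

\stmt{Lemma 2.3.}
{\it We have $\{(s,v)\ |\ s\in\tL,\ (s,h)=0\}=t\Z$.}

\proof Since $\tL$ is unimodular, it surjects onto $T^\vee$. So the image of $s\mapsto((s,v),(s,h))$ has index $t$ in $\Z^2$. It surjects onto the second factor, because $h$ is primitive. Hence it meets $\Z\times0$ in $t\Z\times0$. \qed

For an integer $j$, let $\langle j\rangle$ be the distance from $j$ to $m\Z$. The next proposition produces local arrangements from data which involve only $m$ and $t$.

\stmt{Proposition 2.4.}
{\it Let $R$ be a free $\Z$-module of rank at most $6$, with a positive definite rational form $x\cdot y$ and a homomorphism $j:R\ra t\Z$. Suppose that the form $j(x)j(y)/m-x\cdot y$ is integral and even. Then there is an isometric embedding $R_\Q(-1)\subset L_\Q$ for which $\Delta\cap R_\Q$ consists exactly of the nonzero $x\in R$ with
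\begin{equation}\label{wall}
x\cdot x\leq 2+\frac{\langle j(x)\rangle^2}{m}.
\end{equation}}

\proof The lattice $T$ embeds primitively in $U^{\oplus2}$, and its primitive embedding in $\tL$ is unique up to isometry ([Nik, Thms.\ 1.12.4, 1.14.4]). So we can write
\[
\tL=U^{\oplus2}\oplus U\oplus\Lambda_0,\qquad T\subset U^{\oplus2},\qquad \Lambda_0\cong U\oplus E_8(-1)^{\oplus2}.
\]
By Lemma 2.3 there is $s_0\in U^{\oplus2}$ with $(s_0,h)=0$ and $(s_0,v)=t$. After adding a vector of large square from the third copy of $U$, we may assume that $(s_0,s_0)\geq t^2/m$. Then the form
\[
\beta(x,y):=\frac{j(x)j(y)}{m}-x\cdot y-\frac{j(x)j(y)}{t^2}\,(s_0,s_0)
\]
on $R$ is integral, even and negative definite. The rank of $R$ is less than half that of $\Lambda_0$, so there is a primitive embedding $b:(R,\beta)\ra\Lambda_0$ ([Nik, Thm.\ 1.12.4]).

Put $a(x):=\frac{j(x)}{t}s_0+b(x)$. Then
\[
(a(x),h)=0,\qquad (a(x),v)=j(x),\qquad (a(x),a(y))=\frac{j(x)j(y)}{m}-x\cdot y .
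\]
Thus $x\mapsto a(x)-\frac{j(x)}{m}v$ is an isometric embedding of $R_\Q(-1)$ in $L_\Q$.

The vectors of $\tL_\Q$ which project to $x\in R_\Q$ are $s=a(x)+\lambda v$ with $\lambda\in\Q$. If $s\in\tL$, then its component $b(x)$ lies in $\Lambda_0$, so $x\in R$. As $v$ is primitive, $\lambda$ is then an integer. Conversely, $s\in\tL$ whenever $x\in R$ and $\lambda\in\Z$. We have
\[
(s,v)=j(x)+\lambda m,\qquad (s,s)=\frac{(s,v)^2}{m}-x\cdot x .
\]
The condition $|(s,v)|\leq m/2$ means that $|(s,v)|=\langle j(x)\rangle$. For such $s$, the inequality $(s,s)\geq-2$ is (\ref{wall}). \qed

\section{Retracting onto the local groups}

We give finitely generated groups their word metrics. We use the following case of Alonso's theorem on quasi-retracts.

\stmt{Theorem 3.1. ([Alo, Thm.\ 8])}
{\it Let $G$ and $P$ be finitely generated groups. Let $\iota:P\ra G$ and $\varrho:G\ra P$ be Lipschitz maps, not necessarily homomorphisms, with $\varrho\circ\iota=\mathrm{id}$. If $G$ is of type $FP_k$ for some $k\geq2$, then so is $P$.}

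\stmt{Proposition 3.2.}
{\it Let $V$ be as in Definition 2.2, and let $k\geq 2$. If $\Pi$ is of type $FP_k$, then so is $P:=\pi_1(Y(V))$.}

\proof Let $\Omega_V\supset\Omega^\circ$ be the complement in $\Omega$ of the finitely many hyperplanes $\delta^\perp$ with $\delta\in\Delta\cap V$. Consider the map
\[
f:\Omega_V\ra Y(V),\qquad [\omega]\mapsto[(\omega,\cdot)|_V].
\]

\emph{Step 1: the map $\iota$.} A very general point $[\omega_0]\in\Omega\cap V^\perp$ satisfies $\omega_0^\perp\cap L_\Q=V$. By local finiteness, it has a neighbourhood $W$ which meets $\delta^\perp$, for $\delta\in\Delta$, only if $\delta\in V$. Normalize $\omega$ in an affine chart around $\omega_0$. The map $\omega\mapsto(\omega,\cdot)|_V$ is a submersion at $\omega_0$, since $V_\C$ embeds in the tangent space $\omega_0^\perp/\C\omega_0$ and $V$ is nondegenerate. So we may take $W$ to be a product of two balls, with this map as the projection onto a ball around $0\in\mathrm{Hom}(V,\C)$.

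Then $W\cap\Omega^\circ$ is homotopy equivalent to the complement of the local arrangement in $\mathrm{Hom}(V,\C)$. This complement is $Y(V)\times\C^*$, and $f$ corresponds to the first projection. Choose a base point $o\in W\cap\Omega^\circ$. We obtain a homomorphism
\[
\iota:P=\pi_1(Y(V),f(o))\ra\pi_1(\Omega^\circ,o)\subset\Pi\qquad\text{with}\qquad f_*\circ\iota=\mathrm{id}.
\]
Like every homomorphism of finitely generated groups, $\iota$ is Lipschitz.

\emph{Step 2: the map $\varrho$.} Decompose $Y(V)$ into finitely many disjoint semialgebraic cells $E_1,\dots,E_N$, each homeomorphic to an open cube or a point (cf.\ [BCR, Ch.\ 2]). For each $a$, choose a path from $f(o)$ to a point of $E_a$. For the cell containing $f(o)$, take the constant path. For $y\in E_a$, let $p_y$ be the chosen path followed by a path to $y$ inside $E_a$. Its homotopy class is well defined, as $E_a$ is simply connected.

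An element of $\Pi$ is a pair $(\gamma,c)$, where $\gamma\in\Gamma$ and $c$ is a homotopy class of paths in $\Omega^\circ$ from $o$ to $\gamma o$. The product is $(\gamma,c)(\gamma',c')=(\gamma\gamma',c*\gamma c')$. Define
\[
\varrho(\gamma,c):=[\,f(c)*p_{f(\gamma o)}^{-1}\,]\in P .
\]
On $\pi_1(\Omega^\circ)$ this map equals $f_*$, so $\varrho\circ\iota=\mathrm{id}$.

\emph{Step 3: $\varrho$ is Lipschitz.} Let $g'=(\gamma',c')$ belong to a finite generating set of $\Pi$. For any $g=(\gamma,c)$ we have $\varrho(g)^{-1}\varrho(gg')=\lambda(\gamma)$, where
\begin{equation}\label{loop}
\lambda(\gamma):=[\,p_{f(\gamma o)}*f(\gamma c')*p_{f(\gamma\gamma' o)}^{-1}\,].
\end{equation}
It suffices to show that $\lambda$ takes finitely many values on $\Gamma$.

Represent $c'$ by a semialgebraic path in $\Omega^\circ$, for instance a piecewise linear path in a tube domain model of $\Omega$. Let $S$ be the set of all \emph{real} isometries $\gamma\in O(L_\R)$ which preserve $\Omega$ and map this path into $\Omega_V$. Then $S$ contains $\Gamma$, and formula (\ref{loop}) defines $\lambda$ on all of $S$. Only finitely many hyperplanes are removed in $\Omega_V$, so $S$ is semialgebraic by the Tarski--Seidenberg theorem. The same holds for the finitely many subsets
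\[
S_{ab}:=\{\gamma\in S\ |\ f(\gamma o)\in E_a,\ f(\gamma\gamma' o)\in E_b\},
\]
which cover $S$. Hence each $S_{ab}$ has finitely many path components.

A path $\gamma_\tau$ in $S_{ab}$ gives a homotopy $f(\gamma_\tau c')$ in $Y(V)$, during which the two end points stay in $E_a$ and $E_b$. So $\lambda$ is constant along this path. Therefore $\lambda(S)$ is finite, and the proposition follows from Theorem 3.1. \qed

\section{Computations}

Throughout this section, $\{i,k,l\}=\{1,2,3\}$. Let $\mathcal A$ be the arrangement in $\C^6$, with coordinates $z_1,z_2,z_3,w_1,w_2,w_3$, formed by the 15 hyperplanes
\[
z_i=0,\qquad w_i\pm z_k\pm z_l=0\qquad(i=1,2,3).
\]
Let $\mathcal B$ be the arrangement in $\C^3$ formed by the six planes $z_i=0$ and $z_k+z_l=0$.

\stmt{Proposition 4.1.}
{\it The fundamental group of the complement $Y\subset\mathbb P^5$ of $\mathcal A$ is not of type $FP_6$.}

\proof Let $B:=\{(r,s)\in\C^*\times\C\ |\ s\neq\pm r\pm1\}$. The conditions say that the four points $r,\,-r,\,1-s,\,-1-s$ are distinct. This identifies $B$ with the space of four distinct ordered points of $\C$ up to affine transformations, i.e.\ with $M_{0,5}$. So $B$ is a fibre bundle over a sphere with three punctures, whose fibre is a sphere with four punctures. It is therefore aspherical, it has the homotopy type of a finite 2-complex, and $\chi(B)=2$.

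With indices modulo 3, put $r_i:=z_{i+1}/z_{i+2}$ and $s_i:=w_i/z_{i+2}$. This gives an isomorphism
\[
Y\cong\{((r_i,s_i))_i\in B^3\ |\ r_1r_2r_3=1\}.
\]
Let $K$ be the kernel of the surjection $\pi_1(B^3)\ra\Z$ induced by $r_1r_2r_3:B^3\ra\C^*$. We claim that $\pi_1(Y)\ra K$ is an isomorphism.

Let $\mathbb T\subset(\C^*)^3$ be the torus $r_1r_2r_3=1$. Choose a general point $(r_i^0)\in\mathbb T$, and take $((r_i^0,|r_i^0|+2))_i$ as the base point of $Y$. Let $F_i$ be the fibre of $r:B\ra\C^*$ over $r_i^0$. The fibre of $Y\ra\mathbb T$ through the base point is $F_1\times F_2\times F_3$. Put
\[
N_i:=\ker\big(\pi_1(B,(r_i^0,|r_i^0|+2))\ra\pi_1(\C^*)\big),\qquad N':=\ker\big(\pi_1(Y)\ra\pi_1(\mathbb T)\big).
\]
The maps $B\ra\C^*$ and $Y\ra\mathbb T$ are smooth and surjective, with connected fibres. By [Nor, Lemma 1.5] they are surjective on fundamental groups, and the kernels are generated by loops in a general fibre. So $\pi_1(F_i)$ surjects onto $N_i$, and $\prod_i\pi_1(F_i)$ surjects onto $N'$.

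Define a continuous map $\epsilon_i:B\ra Y$ by
\[
(r_i,s_i)=(r,s),\qquad r_k=r_k^0r_i^0/r,\quad r_l=r_l^0,\qquad s_k=|r_k|+2,\quad s_l=|r_l|+2 .
\]
On $F_i$ it is the inclusion of the $i$-th factor of $F_1\times F_2\times F_3$. Hence the three subgroups $\epsilon_{i*}(N_i)$ commute with each other and generate $N'$. We obtain a surjection $\prod_iN_i\ra N'$. Its composition with the map $N'\ra\prod_iN_i$ induced by $Y\subset B^3$ is the identity, as one sees on loops in the $F_i$. So both maps are isomorphisms. Moreover,
\[
\pi_1(\mathbb T)=\ker(\Z^3\ra\Z)=K/\textstyle\prod_iN_i ,
\]
and the claim follows from the five lemma.

We finish with the Euler characteristic argument for infinite cyclic covers ([Mil]). The cover of $B^3$ corresponding to $K$ is a classifying space for $K$. So $H_*(K,\Q)$ is the homology of a complex of finitely generated free $\Q[\tau^{\pm1}]$-modules in degrees $0,\dots,6$, of Euler characteristic $\chi(B)^3=8$. Hence $H_q(K,\Q)$ has positive rank over $\Q[\tau^{\pm1}]$ for some $q\leq6$. It is then infinite-dimensional over $\Q$, which is impossible for a group of type $FP_6$. \qed

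The arrangement $\mathcal B$ is known as $X_3$, and the corresponding statement for it is classical.

\stmt{Proposition 4.2. (Arvola, Matei--Suciu; cf.\ [FR], [CFR])}
{\it The fundamental group of the complement of $\mathcal B$ in $\mathbb P^2$ is Stallings' group [Sta]. Its third homology group is not finitely generated, so it is not of type $FP_3$.}
\medskip

It remains to find $\mathcal A$ and $\mathcal B$ among the local arrangements.

\stmt{Proposition 4.3.}
{\it For $K3^{[n]}$-type with $t\neq2n-2$, the arrangement $\mathcal A$ is a local arrangement.}

\proof Since $t$ is a proper divisor of $m$, we have $t\leq m/2$. Let $j_0$ be the largest multiple of $t$ with $j_0\leq m/2$, and put $C:=j_0^2/m$. If $m/t$ is even, then $C=m/4$. If $m/t=2q+1$, then $q\geq1$, the integer $t$ is even, and $C=q^2t/(2q+1)\geq2/3$. In both cases $C\geq1/2$.

Let $g\in(-\frac12,\frac12]$ satisfy $g\equiv C-\frac12$ modulo $\Z$. On a rational vector space with basis $\rho_1,\rho_2,\rho_3,y_1,y_2,y_3$, define a form by
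\[
\rho_i\cdot\rho_i=2,\qquad y_i\cdot y_i=1+C,\qquad y_i\cdot y_k=g,
\]
all other products of basis vectors being zero. The Gram matrix of the $y_i$ has the eigenvalues $1+C-g$ and $1+C+2g$. If $C\leq1$, then $g=C-\frac12$, and both are at least $\frac32$. If $C>1$, both exceed $C$. So both always exceed $\mu:=\max(1,C)$, and the form is positive definite.

Let $R$ be the $\Z$-module with basis
\[
\rho_i,\qquad x_i:=y_i+\tfrac12(\rho_k+\rho_l)\qquad(i=1,2,3),
\]
and put $j(\rho_i):=0$, $j(x_i):=j_0$. We have
\[
x_i\cdot x_i=2+C,\qquad x_i\cdot x_k=g+\tfrac12\in C+\Z,\qquad x_i\cdot\rho_k=1,\qquad x_i\cdot\rho_i=0 .
\]
Thus Proposition 2.4 applies, and we have to solve (\ref{wall}). The number $\langle j(x)\rangle$ is a multiple of $t$ and is at most $m/2$. So the right side of (\ref{wall}) is at most $2+C$.

The elements of $R$ are the vectors
\begin{equation}\label{vec}
x=\sum_i n_iy_i+\sum_ic_i\rho_i,\qquad n_i\in\Z,\quad c_i\in\tfrac12(n_k+n_l)+\Z .
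\end{equation}
We distinguish cases according to $\sigma:=\sum_in_i^2$.
\begin{itemize}
\item If $\sigma\geq3$, then $x\cdot x>3\mu\geq2+C$.
\item If $\sigma=2$, then two of the $c_i$ are not integers, and $x\cdot x>2\mu+1\geq2+C$.
\item If $\sigma=1$, say $n_i=\pm1$, then $x\cdot x=1+C+2(c_1^2+c_2^2+c_3^2)$, and the right side of (\ref{wall}) equals $2+C$. The solutions are $c_i=0$, $c_k=\pm\frac12$, $c_l=\pm\frac12$.
\item If $\sigma=0$, then $j(x)=0$, and the nonzero solutions are the $\pm\rho_i$.
\end{itemize}
So the wall vectors in $R_\Q$ are $\pm\rho_i$ and $\pm y_i\pm\frac12\rho_k\pm\frac12\rho_l$. In the coordinates $z_i=\frac12\ell(\rho_i)$ and $w_i=\ell(y_i)$, they define $\mathcal A$. \qed

\stmt{Proposition 4.4.}
{\it For $K3^{[n]}$-type with $n\geq142$ and $t\leq(n-1)/3$, the arrangement $\mathcal B$ is a local arrangement.}

\proof We have $m\geq282$ and $m/t\geq6$. For every integer $N\geq6$, the interval $[N/4,N/3]$ contains an integer. So there is a multiple $j_0$ of $t$ with $m/4\leq j_0\leq m/3$. Then $\langle2j_0\rangle\geq m/3$ and $\langle3j_0\rangle\leq m/4$. Choose rational numbers $\alpha,\alpha'$ with
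\[
\alpha\in\frac{j_0^2}{m}+2\Z,\quad \Big|\alpha-\frac m{20}\Big|\leq1,\qquad \alpha'\in\frac{j_0^2}{m}+\Z,\quad|\alpha'|\leq\frac12 .
\]
Let $R$ have the basis $x_1,x_2,x_3$, with $x_i\cdot x_i=\alpha$, $x_i\cdot x_k=\alpha'$ and $j(x_i)=j_0$. For $x=\sum n_ix_i$ and $\sigma=\sum n_i^2$, we have $x\cdot x\geq(m/20-2)\sigma$. So the form is positive definite, and Proposition 2.4 applies.
\begin{itemize}
\item The vectors $x_i$ satisfy (\ref{wall}), since $\alpha\leq m/20+1\leq m/16\leq j_0^2/m$.
\item The vectors $x_k+x_l$ satisfy it, since $2\alpha+2\alpha'\leq m/10+3\leq m/9\leq\langle2j_0\rangle^2/m$.
\item The vectors $x_k-x_l$ do not, since $j(x)=0$ and $x\cdot x\geq m/10-4>2$.
\item If $\sigma\in\{3,5\}$, then $\sum n_i\in\{\pm1,\pm3\}$, so $\langle j(x)\rangle\leq m/3$. Here (\ref{wall}) fails, since $3m/20-6>2+m/9$.
\item If $\sigma=4$, then $x=\pm2x_i$, which gives no new hyperplane.
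\item If $\sigma\geq6$, then (\ref{wall}) fails, since $3m/10-12>2+m/4$.
\end{itemize}
In the coordinates $z_i=\ell(x_i)$ we obtain $\mathcal B$. \qed

\stmt{Proposition 4.5.}
{\it For OG10-type and any polarization, $\mathcal A$ is a local arrangement.}

\proof By Eichler's criterion (cf.\ [Son, \S 2]), an isometry of $\Lambda$ moves $h$ into $U\oplus A_2(-1)$. So $L$ contains a unimodular lattice $\Lambda_0\cong U\oplus E_8(-1)^{\oplus2}$.

Let $R$ be the module of vectors (\ref{vec}), now with the $\rho_i$ and $y_i$ pairwise orthogonal, $\rho_i\cdot\rho_i=4$ and $y_i\cdot y_i=2$. It is an even lattice, as $x_i\cdot x_i=4$, $x_i\cdot x_k=1$ and $x_i\cdot\rho_k=2$. Embed $R(-1)$ primitively in $\Lambda_0$ ([Nik, Thm.\ 1.12.4]). Every primitive vector of $R$ then has divisibility 1 in $\Lambda$. So the wall vectors in $R_\Q$ are the nonzero $x\in R$ with
\[
x\cdot x=2\sigma+4(c_1^2+c_2^2+c_3^2)\leq4 .
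\]
For $\sigma\geq2$ the left side is at least 6, since two of the $c_i$ are not integers when $\sigma=2$. For $\sigma\leq1$ the solutions are $\pm\rho_i$ and $\pm y_i\pm\frac12\rho_k\pm\frac12\rho_l$, as in Proposition 4.3. \qed

\noindent{\sc Proof of Theorem 1.1.} Statements (1) and (3) follow from Propositions 3.2 and 4.1, together with Propositions 4.3 and 4.5 respectively. Statement (2) follows from Propositions 3.2, 4.2 and 4.4.

A quasi-projective variety has the homotopy type of a finite complex. If it is aspherical, its fundamental group is of type $FP_k$ for all $k$, so this group cannot have finite index in $\Pi$. In particular, the finite cover $\Omega^\circ/\Gamma'$ of $\mathcal M$ is not aspherical, and neither is $\mathcal M$. \qed

\noindent\textbf{Remarks.}

(1) \textbf{Examples:} Theorem 1.1 applies to the components which contain the double EPW sextics ($n=2$, $t=1$), the EPW cubes ($n=3$, $t=2$) and the Lehn--Lehn--Sorger--van Straten eightfolds ($n=4$, $t=2$). In every case of the theorem, one of the groups $\pi_2(\mathcal M),\dots,\pi_5(\mathcal M)$ is nonzero. Otherwise, attaching cells of dimension at least 7 to a finite model of $\Omega^\circ/\Gamma'$ would give a classifying space with finite 6-skeleton. In case (2), the same argument gives $\pi_2(\mathcal M)\neq0$.

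(2) Suppose that $t=2n-2$, as for the varieties of lines on cubic fourfolds. By Lemma 2.3, every $s$ which gives an element of $\Delta$ has $(s,v)=0$. So $\Delta$ is the set of $(-2)$-vectors of $L$, and $\Omega^\circ$ is locally the complement of a Coxeter arrangement of type ADE, as it is for K3 surfaces. By [All, Cor.\ 7.2], Allcock's conjecture then implies that $\mathcal M$ is aspherical. Our method gives no unconditional result in this case.

(3) The method gives a partial result for generalized Kummer type in dimension $2n$. There $\tL=U^{\oplus4}$ and $m=2n+2$, and the wall vectors are defined with $(s,s)\geq0$ in place of $(s,s)\geq-2$ ([Yos], [Son]). For $n\geq140$, take $(R,j)$ as in Proposition 4.4 with $t=1$. Give $H:=R\oplus\Z v$ the even form
\[
(x,y)=j(x)j(y)/m-x\cdot y,\qquad (x,v)=j(x),\qquad (v,v)=m .
\]
It has signature $(1,3)$, so it embeds primitively in $U^{\oplus4}$. Let $h\in H^\perp$ be any primitive vector of positive square. The wall vectors in the projection of $R_\Q$ to $L_\Q$ are given by (\ref{wall}) without the summand 2. The inequalities in Proposition 4.4 still give $\mathcal B$. Hence $\pi_1([\Omega^\circ/\Gamma])$ is not of type $FP_3$ for polarizations of infinitely many degrees.

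\end{document}
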